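# Fluctuation-dissipation ratios of spin facilitated models: critical dimension, approach to equilibrium and the East model asymptote

Claude

*Autonomous unpublished manuscript*

**Abstract.** The aging one-spin facilitated Fredrickson-Andersen (FA) model has a negative asymptotic fluctuation-dissipation ratio (FDR). Its value is known in dimensions $d=1$ and $d>2$, provided that defect branching is negligible. We go beyond both restrictions. A one-loop calculation of the two-time energy correlation gives $X^\infty=-3-(83-8\pi^2)\epsilon/12$ in $d=2-\epsilon$, and a universal logarithmic correction in $d=2$. At $\epsilon=1$ the result is within one per cent of the exact value. In $d=1$ we include branching and find the exact correlation and response for all wavevectors, from the aging regime through to equilibrium. After a temperature jump that at least doubles the equilibrium defect density, the asymptotic FDR vanishes for every waiting time. For the East model in its paste-all regime we obtain the complete local fluctuation-dissipation relation and the exact asymptotic FDR, by reduction to an integral equation from the theory of integers with dense divisors.

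## 1. Why return to the aging of spin facilitated models?

### 1.1. A brief survey

The FA model [2] and the East model [3] have trivial statics and owe their slow dynamics to kinetic constraints [4]. They are therefore useful for testing how activated, heterogeneous relaxation violates the fluctuation-dissipation theorem (FDT).

Let $C(t,s)$ be the connected correlation of an observable between a waiting time $s$ and a later time $t=s+\tau$. Let $R(t,s)$ be the conjugate impulse response, multiplied by temperature. The FDR and its asymptotic value are

$$X(t,s)=\frac{R(t,s)}{\partial_sC(t,s)},\qquad X^\infty(s)=\lim_{t\to\infty}X(t,s).\tag{1}$$

In mean-field glasses $X$ defines an effective temperature [5]. Near a dynamic critical point $X^\infty$ is a universal amplitude ratio [6].

### 1.2. Earlier studies and open questions

Our starting point is the work of Léonard, Mayer, Sollich, Berthier and Garrahan [1], together with [8, 9]. When the equilibrium defect density $c$ is small, FA defects diffuse and coagulate, and the upper critical dimension is two [7]. For times $c^{-1}\ll s\ll t\ll c^{-2}$ these papers find

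$$X^\infty=-3\quad(d>2),\qquad X^\infty=-\frac{3\pi}{6\pi-16}\approx-3.307\quad(d=1).\tag{2}$$

Irreversible coagulation in $d=1$ was later treated with two-time empty interval methods [10]. To our knowledge three questions have remained open.

The first concerns $d=2$, and the connection between the two values in (2). The renormalized tree approximation gives $-3$ in every dimension, and it was considered likely in [1] that loop corrections would not remove the disagreement with $d=1$. Lee's one-loop calculation [11] covers equal-time quantities only.

The second is how a negative FDR turns into the equilibrium value $X=1$. For coagulation with branching in $d=1$, the density [12] and the equal-time correlations [13] are known. Two-time functions are known for the related process of annihilation with pair creation [14]. They do not give the FA functions out of equilibrium, because the mapping between the processes makes the density operator non-diagonal [9].

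The third concerns the East model, whose late coarsening is described [15] by the paste-all model [16]. The local susceptibility was calculated in [1] only while the density falls by less than a factor of two. Beyond this it was simulated, so the asymptotic FDR is unknown. Later rigorous work established the staged coarsening [17] and a separation of timescales for mesoscopic domains [18], but did not address the response.

### 1.3. Summary of main results and plan of paper

Section 2 treats the FA model. In Sec. 2.1 we solve the case $d=1$ with branching, for any initial temperature. The correlation and response are given by Eqs. (9)–(11), and $X^\infty(s)$ by the closed form (15). We also show that $\lim_{s\to\infty}X^\infty(s)$ drops from 1 to 0 when the initial density is lowered to $c/2$.

In Sec. 2.2 we calculate the energy FDR to one loop, for all $t/s$ and all $d<4$. The results at and below the critical dimension are Eqs. (33) and (34).

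Section 3 gives the local susceptibility of the East model for all density ratios, Eq. (43), and the resulting FDR, Eq. (46). The loop integrals are collected in the appendix.

As in [1], we start from the effective low-temperature descriptions of the two models, which are stated at the beginning of Secs. 2 and 3. We do not prove that the microscopic dynamics converges to them. Within these descriptions Secs. 2.1 and 3 are exact, while Sec. 2.2 is a perturbative renormalization group (RG) calculation.

## 2. Fredrickson-Andersen model

The model has spins $n_i=0,1$ and energy $E=\sum_in_i$. Spin $i$ flips up at rate $cf_i$ and down at rate $(1-c)f_i$. Here $f_i$ is the number of neighbouring up-spins (defects) and $c=1/(1+e^{1/T})\ll1$. A field $h_i$ replaces $c$ by $c_i=c(1+\varphi_i)$, with $\varphi_i=h_i/T$. Responses are therefore derivatives with respect to $\varphi$.

On timescales much larger than unity a defect hops to a neighbouring site $i$ at rate $c_i/2$, so the diffusion constant is $D=c/2$. Defects coagulate at rates of order $c$ and branch at rates of order $c^2$ [1, 7]. At large scales the details of the reactions enter only through an effective coagulation rate. In $d=1$ even this drops out, because the reaction is diffusion limited. Detailed balance fixes the ratio of branching to coagulation.

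### 2.1. Exact results in $d=1$

#### 2.1.1. Empty interval probabilities

Following the logic of [1, 9], we use the freedom in the reaction rates to choose a solvable process. A defect at $j$ hops to a neighbour $i$ at rate $c_i/2$, and coagulates if $i$ is occupied. It creates a new defect at $i$ at rate $c_ic_j/2$. These rates obey detailed balance with fugacities $c_i$.

Let $\mathcal E$ be the probability that an interval is empty [12]. Its right end $y$ contributes to $\partial_t\mathcal E$ the terms

$$\tfrac12c_{y+1}(\mathcal E_{y-1}-\mathcal E_y)-\tfrac12c_y(1+c_{y+1})(\mathcal E_y-\mathcal E_{y+1})\;\to\;\tfrac12c_y^2\left[\partial_y(c_y^{-1}\partial_y\mathcal E)+\partial_y\mathcal E\right].$$

The left end gives the mirror image.

Throughout Sec. 2.1 we measure lengths in units of $2/c$ and times in units of $4/c^3$, and let $c\to0$. The scaled density $\rho=2n/c$ then has equilibrium value 2. To first order in the field, a right (upper sign) or left end contributes the operator

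$$\tfrac12\partial^2\pm\partial+\tfrac12\left(\varphi\,\partial^2-\varphi'\partial\pm4\varphi\,\partial\right).\tag{3}$$

For an interval $[x,y]$ of length $r$ and midpoint $\bar x$, write $\mathcal E=e^{-r}K$. Without a field,

$$\partial_tK=\left(\partial_r^2+\tfrac14\partial_{\bar x}^2-1\right)K,\qquad K|_{r=0}=1,\qquad\rho=1-\partial_rK|_{r=0}.\tag{4}$$

We start from equilibrium at defect density $c_0$, so that

$$K(r,0)=e^{\kappa r},\qquad\kappa=1-2c_0/c.\tag{5}$$

A quench from high temperature corresponds to $\kappa\to-\infty$.

Suppose a homogeneous solution of the differential equation in (4) vanishes at $r=0$ and starts from $f(r)$. By the method of images, its slope at $r=0$ after a time $\tau$ is $\int_0^\infty dr\,\Gamma(r,\tau)f(r)$, where

$$\Gamma(r,\tau)=\frac{r}{2\sqrt\pi\,\tau^{3/2}}\,e^{-\tau-r^2/4\tau}.\tag{6}$$

The same method solves (4) and (5):

$$K(r,s)=\int_0^sd\sigma\,\Gamma(r,\sigma)+\frac{e^{-s}}{\sqrt{4\pi s}}\int_0^\infty dr'\left[e^{-(r-r')^2/4s}-e^{-(r+r')^2/4s}\right]e^{\kappa r'}.\tag{7}$$

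We also need the probability that two intervals $[x_1,x_2]$ and $[x_3,x_4]$, with $x_2\le x_3$, are both empty. It has the Pfaffian form [13]

$$\mathcal E_2=e^{-(x_2-x_1)-(x_4-x_3)}\left(K_{12}K_{34}-K_{13}K_{24}+K_{14}K_{23}\right),\qquad K_{ij}=K(x_j-x_i,s).\tag{8}$$

To verify this, note that each product in the bracket evolves with $\sum_i\frac12(\partial_i^2-1)$, as (3) requires. When two adjacent points coincide, (8) reduces to the correct single-interval probability. At $s=0$ the last two terms cancel, which leaves the uncorrelated initial state.

#### 2.1.2. Fourier mode correlation and response

Consider, at time $s$, the covariance between the indicator of an empty interval and the density at some point. If the point is inside the interval, this is $-\rho\,e^{-r}K(r)$. If it is a distance $\xi$ outside, we apply $-\partial/\partial x_4$ to (8) at $x_4=x_3$ and subtract the product of the means. The result is $e^{-r}\Omega(r,\xi)$, where

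$$\Omega(r,\xi)=K(r+\xi)K'(\xi)-K'(r+\xi)K(\xi).$$

Primes denote spatial derivatives and dots time derivatives. Integrating over the point with a plane wave of wavevector $q$ gives $e^{iq\bar x-r}J_q$, with

$$J_q(r,s)=-\rho K(r)\,\frac{2\sin(qr/2)}q+2\int_0^\infty d\xi\,\cos\!\left[q\left(\tfrac r2+\xi\right)\right]\Omega(r,\xi).\tag{9}$$

For the response we insert $\varphi=e^{iqx}\delta(t-s)$ into (3). The two ends together change $\mathcal E$ by

$$e^{iq\bar x}\left[\cos(qr/2)(\mathcal E''+4\mathcal E')+q\sin(qr/2)\,\mathcal E'\right].$$

Since $\mathcal E''+2\mathcal E'=\dot{\mathcal E}$, this equals $e^{iq\bar x-r}V_q$, with

$$V_q(r,s)=\cos(qr/2)\,\dot K+\left[2\cos(qr/2)+q\sin(qr/2)\right](K'-K).\tag{10}$$

For $t>s$ the covariance and the perturbation both obey the differential equation in (4) and vanish at $r=0$. Hence

$$\begin{aligned}C_q(t,s)&=-e^{-q^2\tau/4}\int_0^\infty dr\,\Gamma(r,\tau)\,J_q(r,s),\\R_q(t,s)&=-e^{-q^2\tau/4}\int_0^\infty dr\,\Gamma(r,\tau)\,V_q(r,s).\end{aligned}\tag{11}$$

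These expressions hold for all $t>s>0$, all $q$ and all $\kappa<1$. The energy functions $C_E$ and $R_E$ are the case $q=0$.

Two limits serve as checks. In equilibrium $K=e^{-r}$ and $\Omega=0$. One then finds $-(\partial_r^2-1-q^2/4)J_q=V_q$, which is the FDT $\partial_sC_q=R_q$. For a deep quench and $t\ll1$ we have $K=\mathrm{erfc}(r/2\sqrt s)$, and (11) gives

$$R_q=\frac{q^2s-1+q^2s\tau/2t}{2\sqrt\pi\,t^{3/2}}\;e^{-q^2(t^2-s^2)/4t}.$$

This is the sum of the asymmetric and symmetric responses found in [1].

#### 2.1.3. Asymptotic FDR

For $\kappa<0$ the moments $M_j(s)=\int_0^\infty dr\,r^jK(r,s)$ are finite. By (4) they obey

$$\dot M_0=\rho-1-M_0,\qquad\dot M_1=1-M_1,\qquad\dot M_2=2M_0-M_2.\tag{12}$$

As $t\to\infty$, both $\Gamma$ and $\partial_s\Gamma$ behave as $r\,e^{s-t}/(2\sqrt\pi\,t^{3/2})$. We therefore need only the first moments of $J_0$ and $V_0$.

Put $K_1(\xi)=\int_\xi^\infty K$ and $K_2(\xi)=\int_\xi^\infty K_1$. Then $\int dr\,r\,\Omega=K_2K'+K_1K$, and the integral of this over $\xi$ is $M_0^2-M_1$. It follows that

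$$C_E\sim\frac{e^{s-t}}{2\sqrt\pi\,t^{3/2}}\left(\rho M_2+2M_1-2M_0^2\right),\qquad R_E\sim\frac{e^{s-t}}{2\sqrt\pi\,t^{3/2}}\left(2M_0+3M_1-1\right).\tag{13}$$

Differentiating with the help of (12) gives

$$X^\infty(s)=\frac{2M_0+3M_1-1}{\dot\rho M_2-2\rho M_0+2(1+M_0)^2}.\tag{14}$$

The local observable has the same limit, since the factor $e^{-q^2\tau/4}$ in (11) selects $q\to0$. For $s\to\infty$ we have $\rho\to2$ and $M_j\to j!$, so $X^\infty\to1$ for every $\kappa<0$.

For a deep quench, (7) yields

$$M_0=\mathrm{erf}\sqrt s,\quad M_1=1-e^{-s},\quad M_2=2M_0-4\sqrt{s/\pi}\,e^{-s},\quad\rho=1+M_0+\frac{e^{-s}}{\sqrt{\pi s}}.$$

Equation (14) then becomes

$$\boxed{X^\infty(s)=\frac{2(1+\mathrm{erf}\sqrt s)-3e^{-s}}{2(1+\mathrm{erf}\sqrt s)-\dfrac{(1+2s)\,e^{-s}\,\mathrm{erf}\sqrt s}{\sqrt\pi\,s^{3/2}}+\dfrac{2e^{-2s}}{\pi s}}}\tag{15}$$

At small $s$ the numerator is $-1+4\sqrt{s/\pi}$ and the denominator is $2-16/(3\pi)+4\sqrt{s/\pi}$, up to $O(s)$. We thus recover (2), and see that it holds for all microscopic waiting times between $c^{-1}$ and $c^{-3}$.

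The denominator can be written as $2(1+M_0)-|\dot\rho|M_2-2M_0e^{-s}/\sqrt{\pi s}$. The bounds $M_0\le2\sqrt{s/\pi}$ and $M_2\le8s^{3/2}/(3\sqrt\pi)$ show that it never falls below $2-16/(3\pi)>0$. The FDR therefore goes from $-3.307$ to $1$ without a pole. It vanishes once, at $s\approx0.104$.

#### 2.1.4. Upward temperature jumps

Now let $c_0\le c/2$, so that $0\le\kappa<1$, and put $\mu=1-\kappa^2$. At fixed $s$, Eq. (7) gives $K=e^{\kappa r-\mu s}$ up to terms with Gaussian decay in $r$. A pure exponential cancels in $\Omega$, so the integral in (9) still converges. Up to terms with Gaussian decay,

$$J_0=e^{\kappa r-\mu s}\left[j(s)-\rho(s)\,r\right],\qquad V_0=-(1-\kappa)(3+\kappa)\,e^{\kappa r-\mu s},$$

where $j(s)$ is a smooth function that we will not need. The omitted terms contribute $O(t^{-3/2}e^{-t})$ to (11).

Define $I_l(\tau)=\int_0^\infty dr\,\Gamma\,r^le^{\kappa r}$. For $\kappa>0$ we have $I_0=2\kappa e^{-\mu\tau}$ and $I_1=(2+4\kappa^2\tau)e^{-\mu\tau}$, up to $O(e^{-\tau})$. For $\kappa=0$ we have $I_0=e^{-\tau}/\sqrt{\pi\tau}$ and $I_1=e^{-\tau}$. In both cases $\partial_sC_E$ is dominated by the term $\dot\rho(s)e^{-\mu s}I_1$, and for $t\to\infty$

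$$X_E\sim\frac{(1-\kappa)(3+\kappa)}{2\kappa\,\dot\rho(s)\,t}\quad(0<\kappa<1),\qquad X_E\sim\frac3{\dot\rho(s)\sqrt{\pi t}}\quad(\kappa=0).\tag{16}$$

Here $\dot\rho(s)=\mu I_0(s)>0$, because $\dot K$ vanishes at $r=0$ and starts from $-\mu e^{\kappa r}$. Combining this with (14),

$$\lim_{s\to\infty}X^\infty(s)=\begin{cases}1,&c_0>c/2,\\0,&c_0\le c/2.\end{cases}\tag{17}$$

The threshold is the one at which the relaxation time of the density begins to depend on the initial state [12]. Below it, the late relaxation is controlled by rare voids that have survived since $t=0$. The relaxation time is continuous at the threshold, whereas the asymptotic FDR jumps.

### 2.2. Field theoretical approach

We return to microscopic units and general $d$. Until Sec. 2.2.5 we work in the aging regime, where branching is negligible.

#### 2.2.1. Effective theory and loop expansion

The action is that of $A+A\to A$ [1, 11],

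$$S=\int_{\boldsymbol r,t}\bar\phi(\partial_t-D\nabla^2)\phi+\lambda\bar\phi(1+\bar\phi)\phi^2,\qquad D,\lambda\propto c.$$

The initial density can be taken to infinity. A uniform field multiplies all rates by a common factor, so $R_E(t,s)=\dot n(t)$ exactly [1]. All the work therefore lies in the correlation function.

The moments $\rho_l=\langle\phi(\boldsymbol r_1)\cdots\phi(\boldsymbol r_l)\rangle$ are the factorial moment densities of the defects. They obey

$$\partial_t\rho_l=D\sum_i\nabla_i^2\rho_l-\lambda\sum_i\rho_{l+1}(\boldsymbol r_1,\dots,\boldsymbol r_l,\boldsymbol r_i)-2\lambda\sum_{i<j}\delta(\boldsymbol r_i-\boldsymbol r_j)\rho_l.$$

Let $n$, $u_k$ and $w_k$ be the first three cumulants, the last two at momenta $(k,-k)$ and $(k,-k,0)$. We absorb one factor $\lambda$ into each of them, and also into $C_E$ and $R_E$. With $p=2Dk^2$ and $\int_k=\int d^dk/(2\pi)^d$,

$$\dot n=-n^2-\lambda\int_ku_k,\tag{18}$$

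$$\dot u_k=-(p+4n)u_k-2n^2+\dots,\tag{19}$$

$$\dot w_k=-(p+6n)w_k-2(u_k^2+2u_ku_0)-4n(u_0+2u_k)+\dots\tag{20}$$

The omitted terms all contain a loop integral $\lambda\int_k$. Since $\int_ke^{-pt}=(8\pi Dt)^{-d/2}$, each loop brings one power of

$$g_0(t)=\frac{\lambda\,t^{\eta}}{(8\pi D)^{d/2}},\qquad\eta=1-\frac d2=\frac\epsilon2.$$

At tree level $n=1/t$ and

$$u_k=-\frac2t\int_0^1dx\,x^2e^{-pt(1-x)}.\tag{21}$$

Inserting this into (18) gives the known one-loop density [11],

$$n=\frac{1+\nu g_0(t)}t,\qquad\nu=\frac4{\eta(1+\eta)^2(2+\eta)}.\tag{22}$$

For $d>2$ such integrals are dimensionally regularized, so that $\lambda$ is the macroscopic rate constant.

#### 2.2.2. One-loop energy correlation

A covariance with $E(s)$ is the first-order effect of reweighting the state at time $s$ by $e^{\delta E}$, for small $\delta$. This changes the $l$-th factorial cumulant by $l$ times itself, plus the next cumulant integrated over one point. Denote the changes of $n$ and $u_k$ at time $t$, per unit $\delta$, by $C_E(t,s)$ and $v_k(t,s)$. They solve the linearized hierarchy, with

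$$C_E(s,s)=n+u_0,\qquad v_k(s,s)=2u_k+w_k.$$

A time shift $(\dot n,\dot u_k,\dots)$ is an exact solution of the same linear equations. We split it off by writing

$$C_E=-A(t,s)\,\dot n(t),\qquad v_k=-A(t,s)\,\dot u_k(t)+\tilde v_k.\tag{23}$$

The definition (1) and the linearization of (18) then give, exactly,

$$X_E=-\frac1{\partial_sA},\qquad\dot n(t)\,\partial_tA=\lambda\int_k\tilde v_k.\tag{24}$$

At tree level $A=s/3$, and so $X_E=-3$.

The advantage of (23) is that the one-loop term needs $\tilde v_k$ only at tree level. There $A$ is independent of $t$, so $\tilde v_k$ obeys the homogeneous part of (19):

$$\tilde v_k(t,s)=(s/t)^4e^{-p\tau}b_k(s),\qquad b_k=2u_k+w_k+\frac s3\dot u_k.$$

Using $n=1/s$ and $u_0=-2/(3s)$, Eqs. (19) and (20) give

$$\left(\partial_s+p+\frac6s\right)(2u_k+w_k)=-\frac4{3s}\left(u_k+\frac1s\right)-2u_k^2,\qquad\left(\partial_s+p+\frac4s\right)\dot u_k=\frac4{s^2}\left(u_k+\frac1s\right).$$

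These combine into

$$\left(\partial_s+p+\frac6s\right)b_k=\dot u_k-2u_k^2=-\frac4{s^2}\int_{-1}^1dz\,H(z)\,e^{-ps(1-z)}.\tag{25}$$

The last form follows from (21), after an integration by parts in $\dot u_k$. The weight is

$$H(z)=(z-2z^2)\Theta(z)+2m(z),\qquad m(z)=\int_0^1\!\!\int_0^1dx_1dx_2\,x_1^2x_2^2\,\delta(z+1-x_1-x_2).$$

Integrating (25) from $s=0$, we find

$$b_k=-\frac1s\int_{-1}^1da\,W(a)\,e^{-ps(1-a)},\qquad W(a)=4\int_{|a|}^1d\sigma\,\sigma^3H(a/\sigma).\tag{26}$$

The elementary function $W$ is written out in the appendix.

The momentum integral in (24) is now Gaussian. With $y=t/s$ and $A=s[\frac13+g_0(s)\alpha(y)]$, it gives

$$\alpha'(y)=\frac{P(y)}{y^2},\qquad P(y)=\int_{-1}^1da\,\frac{W(a)}{(y-a)^{d/2}}.\tag{27}$$

Since $W(1)=0$, the value $P(1)$ is finite for $d<4$.

No further loop integral is needed to find $\alpha(1)$. Every reaction lowers $E$ by one, so the master equation gives $\frac d{dt}C_E(t,t)=2\partial_tC_E|_{s=t}-\dot n$. In terms of $A$ this reads

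$$\partial_sA-\partial_tA-A\,\ddot n/\dot n=1\qquad(t=s).\tag{28}$$

From (22), $-t\ddot n/\dot n=2-\nu\eta(1-\eta)g_0$. The terms of order $g_0$ in (28) then yield

$$\alpha(1)=\frac1{3+\eta}\left[2P(1)+\frac{4(1-\eta)}{3(1+\eta)^2(2+\eta)}\right].\tag{29}$$

We arrive at the one-loop FDR for all $t/s$ and all $d<4$:

$$X_E(t,s)=-3+9g_0(s)\Psi(t/s),\qquad\Psi(y)=(1+\eta)\left[\alpha(1)+\int_1^y\frac{dy'}{y'^2}P(y')\right]-\frac{P(y)}y.\tag{30}$$

In $d=3$ this describes a correction to (2) of order $s^{-1/2}$.

#### 2.2.3. RG analysis and FDR for $d\le2$

Only the coupling of the theory requires renormalization [11, 21]. The running coupling satisfies

$$\frac1{g(s)}=\frac1{g_0(s)}+2\Gamma(\epsilon/2),$$

where $\Gamma$ is here Euler's gamma function. At long times

$$g\to\frac\epsilon4+O(\epsilon^2)\quad(d<2),\qquad g\sim\frac1{2\ln(Ds)}\quad(d=2).\tag{31}$$

The FDR is dimensionless and has no anomalous dimension. The pole of (22) at $\epsilon=0$ has cancelled in $\Psi$, as renormalizability demands. Also, $\Psi$ stays bounded for $y\to\infty$, so there are no logarithms of $t/s$ to resum at this order. We may therefore replace $g_0$ by $g$ in (30) and evaluate $\Psi$ at $d=2$. The appendix gives

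$$\Psi(1)=\frac{361+10\pi^2-512\ln2}{270}\approx0.3882,\qquad\Psi(\infty)=-\frac{83-8\pi^2}{27}\approx-0.1497.\tag{32}$$

Hence

$$\boxed{X^\infty=-3-\frac{83-8\pi^2}{12}\,\epsilon+O(\epsilon^2)\qquad(d=2-\epsilon)}\tag{33}$$

$$\boxed{X^\infty(s)=-3-\frac{83-8\pi^2}{6\ln(Ds)}+O\!\left(\frac1{\ln^2(Ds)}\right)\qquad(d=2)}\tag{34}$$

In two dimensions the plot of energy susceptibility against correlation is therefore curved. Its slope runs from $-3+1.747/\ln(Ds)$ at $t/s\to1$ to $-3-0.674/\ln(Ds)$ at $t/s\to\infty$. These coefficients do not depend on the microscopic rates.

Equations (33) and (34) also hold for Fourier modes, when $t/s\to\infty$ at fixed $Dq^2t$. To see this, choose a time $t_1$ with $s\ll t_1\ll1/(Dq^2)$. Up to $t_1$, the solutions of the linearized hierarchy that give $R_q$ and $\partial_sC_q$ agree with those for $q=0$. At $t_1$ they are proportional to each other, because $\tilde v_k$ in (23) has relative size $(s/t_1)^2$. By linearity they remain proportional. The local functions are integrals over such $q$, and so have the same $X^\infty$.

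#### 2.2.4. Comparison with known results

The table compares our expansion at $\epsilon=1$ with the exact values in $d=1$ [1, 9]. It includes the ratio of energy variance to density, for which (22) and (29) give

$$F=\frac{C_E(s,s)}{n(s)}=\frac13+\frac\epsilon4\left[\frac23P(1)-\frac49\right]\approx\frac13-0.194\,\epsilon.\tag{35}$$

| | tree level | one loop | exact, $d=1$ |
|---|---|---|---|
| $X^\infty$ | $-3$ | $-3.337$ | $-3.307$ |
| $X_E$ at $t/s\to1$ | $-3$ | $-2.13$ | $-2.414$ |
| $F$ | $0.333$ | $0.139$ | $0.172$ |

Truncating $1/X_E$ instead of $X_E$ gives $-3.38$ and $-2.32$, which indicates the size of higher orders. In either form, one loop reproduces the opposite shifts at the two ends of the fluctuation-dissipation plot.

A sharper test is available in $d=0$. Here the model is a single site on which $N\to N-1$ at rate $\lambda N(N-1)$. Starting from $N=\infty$, the mean is [22]

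$$\langle N\rangle=\sum_{l\ge1}(2l-1)e^{-\lambda l(l-1)t}=\frac1{\lambda t}+\frac13+\frac{\lambda t}{15}+\dots$$

The equation $\partial_t\langle N\rangle=-\lambda\langle N(N-1)\rangle$ then gives the variance $1/(3\lambda t)+1/45+\dots$. In our calculation the constant term is $\alpha(1)$. For $\eta=1$ we have $P=\int W=2/45$, and (29) indeed gives $1/45$.

Finally, the equal-time variance can be compared with Lee's result for annihilation, whose variance-to-mean ratio is $(1+F)/2$. Equations (2) and (63) of the arXiv version of [11] correspond to $F=\frac13-\frac7{27}\epsilon$, which differs from (35). If we delete the term $-2u_k^2$ from (25), we get $P(1)=-8/9$ and reproduce that value exactly. This checks our other terms. The term $-2u_k^2$ is nevertheless required: without it the $d=0$ test would give $-1/15$ instead of $1/45$.

#### 2.2.5. Crossover to equilibrium for $d\ge2$

Branching turns the tree-level equations into

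$$\dot n=f(n)=\lambda n(c-n),\qquad\dot u_q=2(f'-Dq^2)u_q+2f,$$

where we have restored $\lambda$. In $d=2$ these hold to leading logarithmic order, with $\lambda=8\pi Dg\approx4\pi D/\ln(1/c)$.

Let $G_q=\exp\int_s^t(f'-Dq^2)$. The correlation is $C_q=G_q\,(n+u_q)$, with the bracket evaluated at $s$. A field produces the source $Dq^2n$ through the hopping rates [1], and $c\,\partial_cf=\lambda n(2c-n)$ through the reactions. Therefore

$$R_q=G_q\,n\left[Dq^2+\lambda(2c-n)\right],\qquad\partial_sC_q=R_q+G_q\,(f'-Dq^2)\,u_q.$$

For a deep quench put $\sigma=\lambda cs$ and $x=e^{-\sigma}$. Then $n=c/(1-x)$ and $u_0=-4cx^2(\sinh\sigma-\sigma)/(1-x)^4$, so that

$$\frac1{X_E}=1+\frac{4x^2(1+x)(\sinh\sigma-\sigma)}{(1-2x)(1-x)^3}.\tag{36}$$

This is independent of $t$. It is the counterpart of (15), and connects $X_E=-3$ to $X_E=1$.

## 3. East model

In the East model a spin can flip only if its left neighbour is up. We consider the regime in which the shortest domain has length $1\ll d_{\min}\ll1/c$, and adopt the paste-all description [1, 15, 16].

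Lengths are measured in units of $d_{\min}(s)$, and the clock is $\theta=d_{\min}(t)/d_{\min}(s)=n(s)/n(t)$. An up-spin is removed when $\theta$ reaches the length of the domain on its left. Domain lengths are independent, and the density of up-spins is $e^{-\gamma}/\theta$, where $\gamma$ is Euler's constant.

Each up-spin equilibrates a zone of length $\theta$ to its right. The local step response is [1]

$$\chi_0(t,s)=\int_s^tdt'\,R_0(t,t')=c\,\mathcal F(\theta),\tag{37}$$

where $\mathcal F$ is the fraction of the chain that has been inside a zone at some clock value in $[1,\theta]$. In this section the subscript 0 refers to the local observable.

### 3.1. Local susceptibility

We will need Buchstab's function [23],

$$\omega(x)=\sum_{l\ge1}\frac1{l!}\int_{x_i>1}\prod_{i=1}^l\frac{dx_i}{x_i}\;\delta\Big(x-\sum_ix_i\Big).\tag{38}$$

It vanishes for $x<1$, equals $1/x$ on $[1,2]$, and obeys $x\omega'(x)=\omega(x-1)-\omega(x)$ for $x>1$. It tends to $e^{-\gamma}$, and $\omega'$ decays faster than any power. Its Laplace transform is $\hat\omega(z)=e^{E_1(z)}-1$, where $E_1$ is the exponential integral.

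Fix a point on the chain, and let $\ell(\theta)$ be its distance from the nearest up-spin on its left. The point is inside a zone when $\ell\le\theta$.

The process $\ell(\theta)$ is Markovian. While the nearest spin survives, everything to its right, including the history of $\ell$, is determined by the initial domains on that side. The lifetime of the spin is determined by the initial domains on its left, which are independent of these. Whatever the history of $\ell$, the spin is therefore removed at the same rate as a typical spin, namely $1/\theta$. At that moment its left neighbour is a distance $\theta$ away. Thus $\ell$ jumps by $\theta$ at rate $1/\theta$, and is constant otherwise.

Call a *passage* a moment at which $\ell(\theta)=\theta$, so that the edge of a zone crosses our point. Suppose that $\ell(\theta')=\ell'\le\theta'$. The probability density for jumps at exactly $\theta_1<\dots<\theta_l$ in $(\theta',\theta)$ is $(\theta'/\theta)\prod_i\theta_i^{-1}$. A passage at $\theta$ requires $\ell'+\sum_i\theta_i=\theta$, which already implies $\theta_i<\theta$. Since the edge moves at unit speed, (38) gives the passage rate

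$$\frac1\theta\,\omega\!\left(\frac{\theta-\ell'}{\theta'}\right).\tag{39}$$

The unconditional passage rate is the density of edges, $e^{-\gamma}/\theta$. We decompose it according to when the point was first covered:

- The passage may be the first covering. This has rate $\mathcal F'(\theta)$.
- The first covering may have occurred at some $\theta'\in(1,\theta)$, with $\ell'=\theta'$.
- The point may have been covered initially. In that case $\ell(1)$ has density $e^{-\gamma}$ on $[0,1]$.

Adding the three contributions and multiplying by $\theta$, we obtain an equation for $\psi=\theta\mathcal F'$:

$$\psi(\theta)+\int_1^\theta\frac{d\theta'}{\theta'}\,\omega\!\left(\frac\theta{\theta'}-1\right)\psi(\theta')=e^{-\gamma}\left[1-\int_{\theta-1}^\theta dx\,\omega(x)\right].\tag{40}$$

The same integral operator governs the density of integers with dense divisors. Weingartner [20, Theorem 1] considers the function defined for $v\ge0$ by

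$$d(v)=1-\int_0^v\frac{du}{u+1}\,\omega\!\left(\frac{v-u}{u+1}\right)d(u),\tag{41}$$

and proves that

$$d(v)=\frac1{(1-e^{-\gamma})(v+1)}\left[1+O\big((v+1)^{-2}\big)\right].\tag{42}$$

By (41), $\Delta(\theta)=d(\theta-1)$ solves (40) with the right-hand side replaced by 1. The operator commutes with dilations, so $\Delta(\theta/x)$ is the solution for a unit step at $\theta=x$. The actual right-hand side starts at $e^{-\gamma}$ and has derivative $e^{-\gamma}\theta\omega'(\theta)$. Superposition gives the unique solution of the Volterra equation (40):

$$\boxed{\theta\mathcal F'(\theta)=e^{-\gamma}\left[\Delta(\theta)+\int_1^\theta dx\,x\,\omega'(x)\,\Delta(\theta/x)\right],\qquad\mathcal F(1)=e^{-\gamma}}\tag{43}$$

This holds for all $\theta\ge1$. For $\theta\le2$ we have $\Delta=1$, and (43) integrates to $\mathcal F=e^{-\gamma}(1+\ln\theta-\frac12\ln^2\theta)$. This is the expression derived in [1] by a different method.

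For large $\theta$ we insert (42) into (43) and use the fast decay of $\omega'$:

$$\theta^2\mathcal F'(\theta)=\frac{e^{-\gamma}}{1-e^{-\gamma}}\left[1+\int_1^\infty dx\,x^2\omega'(x)\right]+O(\theta^{-2}).$$

The bracket is $\int x^2d\omega(x)$, including the jump at $x=1$. It therefore equals the second derivative at $z=0$ of

$$z\hat\omega(z)=e^{-\gamma}\left(1+z+z^2/4+\dots\right)-z,$$

which is $e^{-\gamma}/2$. Hence

$$\Sigma(\theta)\equiv\theta^2\mathcal F'(\theta)=\Sigma_\infty+O(\theta^{-2}),\qquad\Sigma_\infty=\frac{e^{-2\gamma}}{2(1-e^{-\gamma})}\approx0.3594.\tag{44}$$

Letting $\theta\to\infty$ in (40) gives $\mathcal F(\infty)=1$. The fraction of the chain that has never been covered thus decays as $\Sigma_\infty/\theta$.

### 3.2. Local FDR

For directed constraints, Ref. [1] derives the exact identity

$$\chi_0(t,s)=n(t)[1-n(s)]-C_0(t,s)+c[n(s)-n(t)].$$

Its derivative is $\partial_sC_0=R_0-[n(t)-c]\,\dot n(s)$. From (37), $R_0=-c\mathcal F'(\theta)\,\dot n(s)/n(t)$. Since $n(t)\gg c$, we obtain

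$$\boxed{X_0(t,s)=\frac{c\,\Sigma(\theta)}{n^2(s)+c\,\Sigma(\theta)},\qquad X_0^\infty(s)=\frac{c\,\Sigma_\infty}{n^2(s)+c\,\Sigma_\infty}}\tag{46}$$

Here $X_0^\infty$ refers to $\theta\gg1$ within the paste-all regime.

For $n(s)\gg\sqrt c$ this has the scaling $X_0\sim c/n^2(s)$ identified in [1], now with its exact amplitude. An approximation of independent relaxation stages predicts that $X_0$ does not depend on $t$ [19]. By (44) this is asymptotically correct, with errors $O(\theta^{-2})$.

We have kept the term $R_0$ in $\partial_sC_0$, which was dropped from the scaled plots of [1]. It becomes important when $n(s)\sim\sqrt c$. Within the paste-all description, the local FDR therefore approaches unity while the density is still far above its equilibrium value.

## 4. Discussion and Conclusions

For the FA model, the two values in (2) now have a common description. They are connected in dimension by the expansion (33), and to equilibrium by the crossover functions (15) and (36). The decomposition (23) also gives the negative FDR a simple meaning. A temperature pulse advances the clock of the coarsening process. An upward energy fluctuation eventually acts as a delay of the same clock. The asymptotic FDR is the ratio of these two effects, which is why it is the same for local and global observables.

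The upward temperature jumps show that $X^\infty$ need not measure the distance from equilibrium. For $c_0\le c/2$ the chain equilibrates, yet its asymptotic FDR stays at zero. The East model shows the converse, since by (46) its local FDR can be close to unity during coarsening.

We have not performed simulations. The most direct tests would be the logarithmic curvature in $d=2$, the crossover (15) and the constant (44). Open problems include the two-loop term in (33), a rigorous derivation of the effective descriptions at the level of response functions, and the FDR of cooperative models such as the two-spin facilitated FA model.

## Appendix. One-loop integrals

The convolution defining $m(z)$ gives

$$30\,m(z)=\begin{cases}(1+z)^5,&-1\le z\le0,\\1+5z+10z^2-10z^3-5z^4-z^5,&0\le z\le1.\end{cases}$$

Inserting this into (26), we find for $0<b\le1$

$$\begin{aligned}45\,W(b)&=3+80b-120b^2-120b^3+145b^4+12b^5+60b^4\ln b,\\45\,W(-b)&=3-20b+60b^2-120b^3+65b^4+12b^5-60b^4\ln b.\end{aligned}\tag{A.1}$$

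Both expressions vanish at $b=1$. Their integrals are $8/5$ and $2/5$, so $\int W=2/45$.

In $d=2$ we need $P(1)=\int da\,W(a)/(1-a)$ and

$$Q=\int_1^\infty\frac{dy}{y^2}P(y)=\int_{-1}^1da\,W(a)\Lambda(a),\qquad\Lambda(a)=\sum_{j\ge0}\frac{a^j}{j+2}.$$

Termwise integration and partial fractions give the following integrals over $b\in[0,1]$, with $L=\ln2$ and $\zeta=\pi^2/6$.

| $f(b)$ | $\int\frac{f(b)-f(1)}{1-b}$ | $\int\frac{f(b)}{1+b}$ | $\int f(b)\Lambda(b)$ | $\int f(b)\Lambda(-b)$ |
|---|---|---|---|---|
| $1$ | $0$ | $L$ | $1$ | $2L-1$ |
| $b$ | $-1$ | $1-L$ | $\zeta-1$ | $1-\frac\zeta2$ |
| $b^2$ | $-\frac32$ | $L-\frac12$ | $\frac12$ | $\frac32-2L$ |
| $b^3$ | $-\frac{11}6$ | $\frac56-L$ | $\frac5{12}$ | $\frac1{12}$ |
| $b^4$ | $-\frac{25}{12}$ | $L-\frac7{12}$ | $\frac{13}{36}$ | $\frac{19}{36}-\frac{2L}3$ |
| $b^5$ | $-\frac{137}{60}$ | $\frac{47}{60}-L$ | $\frac{77}{240}$ | $\frac{13}{240}$ |
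| $b^4\ln b$ | $\frac{205}{144}-\zeta$ | $\frac{115}{144}-\frac\zeta2$ | $\frac\zeta3-\frac{257}{432}$ | $\frac\zeta6+\frac{2L}9-\frac{191}{432}$ |

Weighting the columns with the coefficients in (A.1),

$$45P(1)=\left(\frac{1139}{15}-10\pi^2\right)+\left(256L+5\pi^2-\frac{6793}{30}\right)=256L-5\pi^2-\frac{301}2,$$

$$45Q=\left(\frac{50\pi^2}3-\frac{9989}{60}\right)+\left(\frac{7109}{60}-\frac{512L}3\right)=\frac{50\pi^2-512L}3-48.$$

At $\eta=0$, Eqs. (29) and (30) read

$$\Psi(1)=\frac29-\frac13P(1),\qquad\Psi(\infty)=\frac29+\frac23P(1)+Q.$$

The terms in $\ln2$ cancel in $\Psi(\infty)$, and (32) follows.
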